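\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{^{\intercal}}

\begin{document}

\title{Inference on a Multiplicative Correlation Structure When the Sample Size Is Logarithmic in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study $T$ observations of an $n$-dimensional series whose correlation matrix is modelled as a Kronecker product of small factors, with unrestricted means and variances. The central limit theorems of Hafner, Linton and Tang for this model need $T$ to exceed $n^4$. We construct a debiased estimator that satisfies a feasible central limit theorem whenever $\log n=o(T)$, for non-normal and serially dependent data. If the correlation matrix has bounded spectrum, each parameter is estimated at the optimal rate $\sqrt{nT}$ once $T\geq C\log n$. A lower bound shows that no estimator attains this rate when $T$ is a small multiple of $\log n$. For normal data we show that a marginal likelihood estimator attains the Cram\'er--Rao bound, even if the condition number of the correlation matrix is a power of $n$.

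\medskip\noindent\textbf{Keywords:} Correlation matrix; Kronecker product; incidental parameters; $U$-statistics; marginal likelihood.

\noindent\textbf{JEL classification:} C13; C55.
\end{abstract}

\section{Introduction}

Portfolio weights and many test statistics depend on a correlation matrix that is too large to be estimated without structure. One parsimonious structure writes the covariance matrix of an $n$-dimensional series as
\begin{equation}\label{model}
\Sigma=D^{1/2}\Theta D^{1/2},\qquad \Theta=\Theta_1\otimes\cdots\otimes\Theta_v,
\end{equation}
where $D$ is diagonal and the $\Theta_j$ are correlation matrices of bounded size. Then $\Theta$ has only $O(\log n)$ parameters, while the $n$ variances remain free.

Hafner, Linton and Tang (2020), henceforth HLT, developed the large dimensional theory of this model. They proved a central limit theorem (CLT) for a minimum distance estimator with $D$ unknown, and another for a one-step estimator with normal data and $D$ known. Both proofs require $n^4\log^5n/T\to0$ and a bounded spectrum for $\Theta$. Their bound on the estimation error is at best $\sqrt{n/T}$, and they leave its improvement open.

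A large $n$ ought to help, because each parameter appears in order $n$ entries of $\Theta$. The obstacle is $D$. Averaging sample correlations reduces their standard deviation to as little as $(nT)^{-1/2}$, but leaves their bias of order $1/T$. This is the incidental parameter problem of Neyman and Scott (1948). We determine how long the sample must be to overcome it.

\begin{enumerate}[(i)]
\item A debiased estimator has error $\|\Theta\|_F/(n\sqrt T)$ in each parameter once $T\geq C\log n$. This is of order $(nT)^{-1/2}$ under the spectral assumption of HLT (Theorem \ref{thm rate}).
\item It satisfies a feasible CLT whenever $\log n=o(T)$. Normality is not needed, and under correct specification neither is a bounded spectrum (Theorem \ref{thm clt}).
\item The logarithmic threshold for the rate $\sqrt{nT}$ is sharp up to a constant (Theorem \ref{thm lower}).
\item For normal data, a marginal likelihood estimator is efficient at the rate $\sqrt{nT}$ with $D$ unknown and no bound on the spectrum of $\Theta$. For any fixed number of parameters it too needs only $\log n=o(T)$ (Theorem \ref{thm eff}).
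\end{enumerate}

\subsection{Literature Review}

Most later work assumes that $\Sigma$ itself is a Kronecker product, which removes the incidental variances. Linton and Tang (2022) gave rates for a partial trace estimator under $\log^3n/T\to0$, without a bounded spectrum. McCormack and Hoff (2023) showed that this estimator is inefficient, and rescaled the blocks to obtain efficiency in fixed dimension. Franks, Oliveira, Ramachandran and Walter (2026) and He and Cheng (2026) obtained nearly optimal error bounds for the tensor normal maximum likelihood estimator, free of condition numbers. Ekvall (2018) studied likelihood methods for (\ref{model}) with two factors. We know of no earlier CLT for (\ref{model}) with unrestricted $D$, a growing number of factors and $n>T$.

Our tools have a long history. Estimating a Taylor polynomial around a pilot estimate by $U$-statistics goes back at least to Robins, Li, Tchetgen and van der Vaart (2008). The versions closest to ours are those of Zhou, Li and Zhang (2021) and Koltchinskii and Li (2023). For bias correction and orthogonalisation in panels, see Hahn and Newey (2004) and Bonhomme, Jochmans and Weidner (2026). The lower bound uses moment matching, as in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Removing incidental parameters through a marginal or invariant likelihood is due to Kalbfleisch and Sprott (1970) and, in econometrics, Moreira (2009). The efficient score of Section \ref{sec ml} is of the kind found for Gaussian copulas by Segers, van den Akker and Werker (2014). What we add is control of these devices across $n$ strongly correlated series (Lemmas \ref{lem lin} and \ref{lem loss}), and the sharp threshold.

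\subsection{Roadmap}

Section \ref{sec model} sets out the model. Section \ref{sec deb} treats the debiased estimator and the lower bound, and Section \ref{sec ml} the marginal likelihood. Section \ref{sec conc} concludes. All proofs are in the Appendix.

\subsection{Notation}

For vectors, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the usual norms. For matrices, $\|\cdot\|_F$, $\|\cdot\|_{\ell_2}$ and $\|\cdot\|_\infty$ are the Frobenius, spectral and entrywise maximum norms. The entrywise product is $\circ$, and $\preceq$ is the positive semidefinite order. Constants $C,C_0,C_1,\ldots$ depend only on the constant $K\geq2$ in the assumptions, and $C$ may change from line to line. Limits are taken as $T\to\infty$. The dimension $n$ and the distribution of the data may vary with $T$.

\section{The Kronecker Product Model}\label{sec model}

We observe $y_1,\ldots,y_T\in\mathbb R^n$ with mean $\mu$, positive definite covariance matrix $\Sigma$, variances $D=\diag(\Sigma)$ and correlation matrix $\Theta$. Let $n=n_1\cdots n_v$ with $v\geq2$, and $n_{-j}:=n/n_j$. When factor $j$ is under discussion we label the series by $(a,i)$, with $a\leq n_j$ and $i\leq n_{-j}$. In this ordering (\ref{model}) reads $\Theta=\Theta_j\otimes\Theta_{-j}$.

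Our parameters are
\begin{equation}\label{rho}
\rho_{j,ab}:=\frac1{n_{-j}}\sum_{i=1}^{n_{-j}}\Theta_{(a,i),(b,i)},\qquad 1\leq b<a\leq n_j,\quad j=1,\ldots,v.
\end{equation}
They form a vector $\rho\in\mathbb R^s$, whose coordinates we index by $\beta=(j,a,b)$. If (\ref{model}) holds, they are the below-diagonal entries of the $\Theta_j$. If it fails, we use them to define pseudo-true correlation matrices $\Theta_j$. These differ from the pseudo-true values of HLT, which are based on $\log\Theta$.

Put $z_t:=D^{-1/2}(y_t-\mu)$, $\epsilon_t:=\Theta^{-1/2}z_t$ and $\F_t:=\sigma(y_1,\ldots,y_t)$.

\begin{assumption}\label{a1}
\leavevmode
\begin{enumerate}[(i)]
\item $2\leq n_j\leq K$ for all $j$.
\item For all $t$ and all symmetric $B$,
\[\E[\epsilon_t|\F_{t-1}]=0,\qquad \E[\epsilon_t\epsilon_t\T|\F_{t-1}]=I_n,\qquad \var(\epsilon_t\T B\epsilon_t|\F_{t-1})\leq K\|B\|_F^2.\]
\end{enumerate}
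\end{assumption}

\begin{assumption}\label{a2}
At least one of the following holds.
\begin{enumerate}[(a)]
\item Model (\ref{model}) is correct, and each $\Theta_j$ has minimum eigenvalue at least $1/K$.
\item The eigenvalues of $\Theta$ lie in $[1/K,K]$. The model may be misspecified.
\end{enumerate}
\end{assumption}

Case (b) is the setting of HLT. Case (a) is that of Linton and Tang (2022). It allows, for instance, $2\times2$ factors with every $\rho_\beta=1/2$, so that $\Theta$ has condition number $3^v$. Nothing is assumed about $\mu$ or $D$.

We measure cross-sectional dependence by
\[r:=\|\Theta\|_F/n\geq n^{-1/2}.\]
In case (b), $r\leq\sqrt{K/n}$. In case (a), $\|\Theta_j\|_F^2\leq n_j(n_j-1/K)$, so $r^2\leq(1-K^{-2})^v$. Since $s$, $v$ and $\log n$ have the same order, in both cases
\begin{equation}\label{sr}
s^3r\leq C.
\end{equation}

\section{The Debiased Estimator}\label{sec deb}

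\subsection{Construction}

Let
\[m:=\lceil\log_2(nT)\rceil,\qquad L:=\lfloor\sqrt{T/m}\rfloor,\qquad M:=\lfloor T/(L+1)\rfloor,\qquad N:=LM.\]
Cut the sample into $L+1$ consecutive batches of length $M$, discarding any remainder. The first batch is the pilot sample. The other $L$ form the main sample, of size $N$. If $T\geq C_0\log n$, then $M/m$ can be made as large as we wish by the choice of $C_0$, and $N\geq T/2$. If $\log n=o(T)$, then $L\to\infty$, $M/m\to\infty$ and $N/T\to1$.

\emph{Step 1.} Divide the pilot sample into $m$ groups of $\lfloor M/(2m)\rfloor$ consecutive disjoint pairs. Within each group, average $(y_{2t,i}-y_{2t-1,i})^2/2$. Let $\hat d_i$ be a median of the $m$ averages, replaced by one if it is zero. This is the median of means of Nemirovski and Yudin (1983).

\emph{Step 2.} Let $p(x):=\sum_{k=0}^m\binom{-1/2}{k}(x-1)^k$, the Taylor polynomial of $x^{-1/2}$ at one. For two series $i\neq i'$ put $w_t:=(y_{t,i},y_{t,i'},y_{t,i}^2,y_{t,i'}^2,y_{t,i}y_{t,i'})$ and
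\[f(w):=\frac{w_5-w_1w_2}{(\hat d_i\hat d_{i'})^{1/2}}\;p\Big(\frac{w_3-w_1^2}{\hat d_i}\Big)\,p\Big(\frac{w_4-w_2^2}{\hat d_{i'}}\Big).\]
This polynomial has degree $4m+2$, and $f(\E w_t)$ approximates $\Theta_{ii'}$. Replace each monomial $w_{l_1}\cdots w_{l_k}$ of $f$ by the average of $w_{t_1,l_1}\cdots w_{t_k,l_k}$ over distinct dates $t_1,\ldots,t_k$ in the main sample. Call the resulting $U$-statistic $\check\Theta_{ii'}$.

\emph{Step 3.} Define $\hat\rho$ by substituting $\check\Theta$ for $\Theta$ in (\ref{rho}). Define $\hat\rho^{(l)}$ in the same way, using only the $l$th main batch in Step 2.

The averages in Step 2 are rescaled coefficients of $\prod_t(1+\sum_lx_lw_{t,l})$. Each pair of series therefore costs $O(Tm^5)$ operations, and only $O(n\log n)$ pairs are used.

\subsection{Rate of Convergence}

\begin{thm}\label{thm rate}
Let Assumption \ref{a1} hold and $T\geq C_0\log n$. There is an event $\mathcal E$ with $\PP(\mathcal E)\geq1-1/T$ such that
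\[\max_\beta\E\big[(\hat\rho_\beta-\rho_\beta)^21_{\mathcal E}\big]\leq Cr^2/T.\]
In particular, under Assumption \ref{a2}(b), $\|\hat\rho-\rho\|_2=O_p\big(\sqrt{\log n/(nT)}\big)$.
\end{thm}

The order $(nT)^{-1/2}$ per parameter cannot be improved. If the data are normal, $\mu$ and $D$ are known and $\Theta_{-j}=I$, the sample amounts to $nT/n_j$ independent draws from $N(0,\Theta_j)$.

Under Assumption \ref{a2}(a), the implied estimator $\hat\Theta:=\bigotimes_j\hat\Theta_j$ satisfies
\[\|\Theta^{-1/2}\hat\Theta\Theta^{-1/2}-I\|_{\ell_2}\leq e^{C\|\hat\rho-\rho\|_1}-1=O_p(r\log n/\sqrt T).\]
For a Kronecker covariance matrix, and under a different kurtosis condition, Linton and Tang (2022) obtain a relative error of order $r\sqrt{\log^3n/T}+\log^2n/T$. Their second term does not decrease with $n$ and has no counterpart here.

\subsection{Asymptotic Normality}

\begin{assumption}\label{a3}
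There are $\gamma=\gamma_T\geq1$ and integers $k_T\geq1$ such that, for all symmetric $B$:
\begin{enumerate}[(i)]
\item $\var(\epsilon_t\T B\epsilon_t)$ does not depend on $t$ and is at least $\|B\|_F^2/K$;
\item $\E(\epsilon_t\T B\epsilon_t-\tr B)^4\leq\gamma\|B\|_F^4$ for all $t$;
\item $\gamma k_T/T\to0$ and $\gamma^2\alpha(k_T)\to0$, where $\alpha(\cdot)$ is the strong mixing coefficient of $\{y_t\}$.
\end{enumerate}
\end{assumption}

Assumptions \ref{a1}(ii) and \ref{a3} hold with bounded $\gamma$ if the $\epsilon_t$ are i.i.d.\ with independent coordinates, bounded eighth moments and kurtosis bounded away from one (Bai and Silverstein, 2010, Lemma B.26). They exclude a random scale shared by all the series.

For serially independent data, these assumptions follow from the conditions used by HLT. The two variance bounds are the eigenvalue bounds on the fourth moment matrix $V$ that their proofs use. Exponential tails give $\gamma=O(n^4)$, so (iii) holds with $k_T=1$ under their rate restriction. For dependent data we impose the upper variance bound conditionally on the past, which HLT do not.

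Define $q_t\in\mathbb R^s$ by
\[q_{t,\beta}:=\frac1{n_{-j}}\sum_i\Big[z_{t,(a,i)}z_{t,(b,i)}-\tfrac12\Theta_{(a,i),(b,i)}\big(z_{t,(a,i)}^2+z_{t,(b,i)}^2\big)\Big].\]
For $c\in\mathbb R^s$ let
\[\sigma_c^2:=\var(c\T q_t),\qquad \hat\sigma_c^2:=\frac ML\sum_{l=1}^L\big(c\T\hat\rho^{(l)}-c\T\hat\rho\big)^2.\]
The latter is a subseries variance estimator in the manner of Carlstein (1986).

\begin{thm}\label{thm clt}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a3} hold, and let $\|c\|_2=1$. Then $r/C\leq\sigma_c\leq Cr\|c\|_1$.
\begin{enumerate}[(i)]
\item If $T\geq C_0\log n$ and $\|c\|_1^2=o(T)$, then $\sqrt N\,c\T(\hat\rho-\rho)/\sigma_c\xrightarrow{d}N(0,1)$.
\item If $\log n=o(T)$, then for every sequence of unit vectors $c$,
\[\frac{\sqrt T\,c\T(\hat\rho-\rho)}{\hat\sigma_c}\xrightarrow{d}N(0,1).\]
\end{enumerate}
\end{thm}

HLT work with the entries of $\log\Theta_j$. Let $\vartheta=\vartheta(\rho)$ collect the below-diagonal ones, which determine the rest (Archakov and Hansen, 2021).

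\begin{corollary}\label{cor}
Under the conditions of Theorem \ref{thm clt}(ii), let $\hat c$ be the gradient of $c\T\vartheta(\cdot)$ at $\hat\rho$. Then $\sqrt T\,c\T(\vartheta(\hat\rho)-\vartheta(\rho))/\hat\sigma_{\hat c}\xrightarrow{d}N(0,1)$.
\end{corollary}

\subsection{A Lower Bound}

Let $n_1=2$. Let $\mathcal P$ be the class of laws of i.i.d.\ samples with $|y_{t,i}|\leq1$ and variances in $[1/4,1]$ that satisfy Assumption \ref{a1} and both cases of Assumption \ref{a2}. Here $K$ is larger than a suitable absolute constant.

\begin{thm}\label{thm lower}
There is an absolute constant $C_1$ such that, for all $n$ and $T$ and every estimator $\rho^\dagger$,
\[\sup_{\PP\in\mathcal P}\PP\big(|\rho^\dagger-\rho_{1,21}|\geq n^{-1/4}e^{-C_1T}\big)\geq2/5.\]
\end{thm}

If $T\leq\log n/(8C_1)$, the minimax error is thus at least $n^{-3/8}$, which is far above $(nT)^{-1/2}$. Together with Theorem \ref{thm rate}, this places the threshold for $\sqrt{nT}$-consistency over $\mathcal P$ at $T$ of order $\log n$.

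\section{The Marginal Likelihood Estimator}\label{sec ml}

In this section the data are i.i.d.\ normal and Assumption \ref{a2}(a) holds. The estimator $\hat\rho$ is then inefficient, because it ignores $\Theta_{-j}$. With $2\times2$ factors having correlations $\rho_1,\ldots,\rho_v$, the asymptotic variance of $\hat\rho_j$ is
\[\frac{2(1-\rho_j^2)^2}{nT}\prod_{k\neq j}(1+\rho_k^2).\]
The product can be a power of $n$. Weighting by $\Theta_{-j}^{-1}$ would remove it, but would also magnify the errors in the estimated variances. We therefore integrate the variances out.

Let $\nu:=T-1$, let $\hat R$ be the sample correlation matrix, and let $P(\varrho):=\bigotimes_j\Theta_j(\varrho)^{-1}$ for a candidate value $\varrho$. The log likelihood of $\hat R$ is free of $\mu$ and $D$. Up to a constant it equals
\begin{equation}\label{ell}
\ell(\varrho):=\frac\nu2\log\det P(\varrho)+\log\int_{(0,\infty)^n}\exp\Big\{-\tfrac12x\T\big(P(\varrho)\circ\hat R\big)x\Big\}\prod_{i=1}^nx_i^{\nu-1}\,dx.
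\end{equation}
Put $\eta:=T^{-1/4}s^{-2}$, and let $\tilde\rho$ maximise $\ell$ over $\{\varrho:\|\varrho-\hat\rho\|_1\leq\eta\}$. If some point of this set fails to give positive definite factors, put $\tilde\rho:=\hat\rho$. The integral has no closed form, but its integrand is log-concave.

We next define the information matrix. For $h\in\mathbb R^s$, let $H_j$ be the symmetric matrix with zero diagonal whose below-diagonal entries are the $j$th block of $h$. Let $\Lambda_j$ be the diagonal matrix for which
\begin{equation}\label{tildeH}
\tilde H_j:=H_j+\Lambda_j\Theta_j+\Theta_j\Lambda_j\qquad\text{satisfies}\qquad\diag(\Theta_j^{-1}\tilde H_j)=0.
\end{equation}
It exists and is unique, since this linear system has matrix $I+\Theta_j^{-1}\circ\Theta_j\succeq I$. Define the block diagonal matrix $J=J(\rho)$ by
\[h\T Jh:=\sum_{j=1}^v\frac1{2n_j}\tr\big[(\Theta_j^{-1}\tilde H_j)^2\big].\]
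Because $\diag(\tilde H_j)=2\Lambda_j$, the norms of $H_j$ and $\tilde H_j$ are comparable. Hence the eigenvalues of $J$ lie in $[1/C,C]$. For a $2\times2$ factor, the entry of $J^{-1}$ is $2(1-\rho_j^2)^2$.

\begin{thm}\label{thm eff}
Let the $y_t$ be i.i.d.\ normal, let Assumptions \ref{a1}(i) and \ref{a2}(a) hold, and let $T\geq C_0\log n$.
\begin{enumerate}[(i)]
\item $\|\tilde\rho-\rho\|_2=O_p\big(\sqrt{\log n/(nT)}\big)$.
\item If $\|c\|_2=1$ and $\|c\|_1\log n=o(T)$, then
\[\frac{\sqrt{nT}\,c\T(\tilde\rho-\rho)}{\sqrt{c\T J(\tilde\rho)^{-1}c}}\xrightarrow{d}N(0,1).\]
\item For every $n$ and $T$, the matrix $J^{-1}/(nT)$ is the Cram\'er--Rao bound for $\rho$ when $\mu$ and $D$ are unknown. The bound is the same when $D$ is known to be a Kronecker product.
\end{enumerate}
\end{thm}

The condition in (ii) is $\log n=o(T)$ when $c$ involves a bounded number of parameters. It holds for all unit vectors when $(\log n)^{3/2}=o(T)$. By (iii), leaving all $n$ variances free costs nothing asymptotically.

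\section{Conclusion}\label{sec conc}

A Kronecker correlation structure with free variances admits valid inference from a sample whose length is only logarithmic in the dimension. Without normality, that length is also necessary for the optimal rate. Our lower bound uses non-normal laws, so it does not decide whether Theorem \ref{thm eff} needs a relation between $n$ and $T$. We have not treated factors of growing size or specification testing.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm rate}}

Three lemmas lead to the proof. Throughout, $C_0$ is large enough for $M/m$ to exceed any constant that we need.

\begin{lemma}\label{lem pilot}
The event $\mathcal E:=\{\max_i|D_{ii}/\hat d_i-1|\leq1/8\}$ belongs to $\F_M$, and $\PP(\mathcal E)\geq1-1/T$.
\end{lemma}

\begin{proof}
Assumption \ref{a1}(ii) gives $\E[z_{t,i}^4|\F_{t-1}]\leq K+1$. So, given $\F_{2t-2}$, the variable $(z_{2t,i}-z_{2t-1,i})^2/2$ has mean one and variance at most $C$. Call a group bad if its average differs from $D_{ii}$ by more than $D_{ii}/9$. By Chebyshev's inequality, a group is bad with probability at most $Cm/M\leq1/16$, conditionally on the earlier groups. Hence at least half of the groups are bad with probability at most $2^m16^{-m/2}=2^{-m}$. Otherwise $|\hat d_i/D_{ii}-1|\leq1/9$. A union bound and $n2^{-m}\leq1/T$ finish the proof.
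\end{proof}

\begin{lemma}\label{lem u}
Let $e_1,\ldots,e_{N'}$ be martingale differences whose conditional covariance matrices are bounded by a fixed positive definite $\Gamma$. For a $k$-linear form $F$, identified with its array of coefficients,
\[\E\Big(\sum_{t_1<\cdots<t_k}F[e_{t_1},\ldots,e_{t_k}]\Big)^2\leq\binom{N'}k\langle F,\Gamma^{\otimes k}F\rangle.\]
\end{lemma}

\begin{proof}
A linear change of variables reduces the claim to $\Gamma=I$. We use induction on $k$, the case $k=0$ being trivial. Write the sum as $\sum_tX_{t-1}\T e_t$. The $l$th coordinate of $X_{t-1}$ is the sum of order $k-1$, over dates before $t$, for the form $F_l$ obtained by fixing the last index of $F$ at $l$. The summands are martingale differences, so the second moment is at most
\[\sum_t\E\|X_{t-1}\|_2^2\leq\sum_t\binom{t-1}{k-1}\sum_l\langle F_l,F_l\rangle=\binom{N'}k\langle F,F\rangle.\qedhere\]
\end{proof}

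\begin{lemma}\label{lem lin}
Let $\mathcal T$ be the main sample or one of its batches, let $N':=|\mathcal T|$, and let $\hat\rho(\mathcal T)$ be the corresponding estimator. Under the conditions of Theorem \ref{thm rate}, for every $\beta$,
\[\hat\rho_\beta(\mathcal T)-\rho_\beta=\frac1{N'}\sum_{t\in\mathcal T}q_{t,\beta}+R_\beta,\qquad\E q_{t,\beta}^2\leq Cr^2,\qquad\E[R_\beta^21_{\mathcal E}]\leq C(r/N')^2.\]
\end{lemma}

\begin{proof}
Fix $\beta=(j,a,b)$. We condition on $\F_M$ and work on $\mathcal E$.

\emph{Centring.} For $i\leq n_{-j}$, write $(z,z'):=(z_{t,(a,i)},z_{t,(b,i)})$ and $\theta_i:=\Theta_{(a,i),(b,i)}$, and put
\[e_{t,i}:=(z,\ z',\ z^2-1,\ z'^2-1,\ zz'-\theta_i).\]
The vector $w_t$ for this pair is an invertible affine function of $e_{t,i}$. The $U$-statistic of Step 2 is the unique function of $(w_t)_{t\in\mathcal T}$ that is symmetric, is affine in each $w_t$, and equals $f(w)$ when all $w_t=w$. It may therefore be computed in the coordinates $e$, in which $f$ becomes
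\[f_i(e)=(\theta_i+e_5-e_1e_2)\,g_{\lambda}(1+e_3-e_1^2)\,g_{\lambda'}(1+e_4-e_2^2),\qquad g_\lambda(x):=\lambda^{1/2}p(\lambda x).\]
Here $\lambda,\lambda'\in[7/8,9/8]$ are the ratios of the true variances to their pilot estimates. Let $F_{i,k}$ be the symmetric $k$-linear form giving the part of $f_i$ of degree $k$. Then
\begin{equation}\label{expansion}
\hat\rho_\beta(\mathcal T)=\sum_{k=0}^{4m+2}\binom{N'}k^{-1}\sum_{t_1<\cdots<t_k}\frac1{n_{-j}}\sum_iF_{i,k}[e_{t_1,i},\ldots,e_{t_k,i}].
\end{equation}

\emph{Coefficients.} For complex $x$ with $|x-1|\leq1/2$ we have $|p(x)-x^{-1/2}|\leq2^{-m}\leq1/(nT)$. Let $f_i^*$ be $f_i$ with both $g$'s replaced by $x^{-1/2}$. On the complex polydisc $\max_l|e_l|\leq1/5$, the arguments of $p$ are within $\frac98\cdot\frac6{25}+\frac18<\frac12$ of one. So on this polydisc $|f_i|\leq C$ and $|f_i-f_i^*|\leq C/(nT)$.

Cauchy's estimates now give $\langle F_{i,k},F_{i,k}\rangle\leq C^k$ for $k\geq1$. They also show that the constant and linear coefficients of $f_i$ are within $C/(nT)$ of those of $f_i^*$, whose affine part is $\theta_i+e_5-\theta_i(e_3+e_4)/2$. Thus the terms $k=0,1$ of (\ref{expansion}) equal $\rho_\beta+\sum_tq_{t,\beta}/N'$, up to an error with $L_2$ norm at most $C/(nT)\leq Cr/N'$.

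\emph{Higher orders.} Stack the $e_{t,i}$ into $e_t$, and let $\Gamma$ be the covariance matrix that $e_t$ would have if $z_t$ were normal. Any linear function of $e_t$ has the form $u\T z_t+z_t\T Az_t-\tr(A\Theta)$ with $A$ symmetric. Its conditional variance is at most $2u\T\Theta u+2K\|\Theta^{1/2}A\Theta^{1/2}\|_F^2$. Hence the conditional covariance matrix of $e_t$ is bounded by $2K\Gamma$.

Let $\omega_{ii'}$ be the largest absolute value among the four correlations between pair $i$ and pair $i'$. Then $\sum_{i,i'}\omega_{ii'}^2\leq\|\Theta\|_F^2$. By the formula for normal fourth moments, the $(i,i')$ block of $\Gamma$ consists of a $2\times2$ part with entries bounded by $\omega_{ii'}$ and a $3\times3$ part with entries bounded by $2\omega_{ii'}^2$. The linear term involves only the second part, which gives $\E q_{t,\beta}^2\leq Cr^2$. The whole block has spectral norm at most $6\omega_{ii'}$. So for $k\geq2$, the form $F_k:=n_{-j}^{-1}\sum_iF_{i,k}$ satisfies
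\[\langle F_k,(2K\Gamma)^{\otimes k}F_k\rangle\leq\frac{C^k}{n_{-j}^2}\sum_{i,i'}\omega_{ii'}^k\leq C_2^kr^2.\]
We apply Lemma \ref{lem u} and $\binom{N'}k\geq(N'/k)^k$. Since $C_2(4m+2)\leq N'/4$, the terms with $k\geq2$ have total $L_2$ norm at most
\[r\sum_{k=2}^{4m+2}\Big(\frac{C_2k}{N'}\Big)^{k/2}\leq r\sum_{k\geq2}\frac{C_2k}{N'}\,2^{-(k-2)}\leq\frac{Cr}{N'}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}]
The $q_t$ are martingale differences and $N\geq T/2$. The result follows from Lemmas \ref{lem pilot} and \ref{lem lin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm clt} and Corollary \ref{cor}}

Write $c\T q_t=z_t\T A_cz_t=\epsilon_t\T B_c\epsilon_t$, with $A_c$ symmetric and $B_c:=\Theta^{1/2}A_c\Theta^{1/2}$. Note that $\tr B_c=0$.

\begin{lemma}\label{lem var}
Under Assumptions \ref{a1}(i) and \ref{a2}, $\|B_c\|_F\geq r\|c\|_2/C$.
\end{lemma}

\begin{proof}
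In case (b), each $c_\beta/(2n_{-j})$ occupies $2n_{-j}$ off-diagonal positions of $A_c$, and these positions are disjoint for different $\beta$. So $\|B_c\|_F\geq\|A_c\|_F/K\geq\|c\|_2/(K\sqrt n)$, while $r\leq\sqrt{K/n}$.

In case (a), put $G_k:=\Theta_k/n_k$, so that $\prod_k\|G_k\|_F=r$ and $\|G_k\|_F\leq1$. Then
\[B_c=\sum_jG_1\otimes\cdots\otimes G_{j-1}\otimes\Theta_j^{1/2}A_j\Theta_j^{1/2}\otimes G_{j+1}\otimes\cdots\otimes G_v,\]
where $A_j$ is symmetric with off-diagonal entries $c_{j,ab}/2$. Decompose $\Theta_j^{1/2}A_j\Theta_j^{1/2}=\kappa_j\Theta_j+B_j^\perp$, with $B_j^\perp$ orthogonal to $\Theta_j$ in the trace inner product. The $v$ products containing a $B_j^\perp$ are orthogonal to each other and to $\bigotimes_kG_k$. Therefore
\[\|B_c\|_F^2\geq r^2\sum_j\|B_j^\perp\|_F^2\geq\frac{r^2}{K^2}\sum_j\|A_j-\kappa_jI\|_F^2\geq\frac{r^2\|c\|_2^2}{2K^2}.\qedhere\]
\end{proof}

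The bounds on $\sigma_c$ follow from Lemma \ref{lem var}, Assumption \ref{a3}(i) and Lemma \ref{lem lin}. Put $\xi_t:=c\T q_t/\sigma_c$. These are martingale differences with
\[\E\xi_t^2=1,\qquad\E[\xi_t^2|\F_{t-1}]\leq K^2,\qquad\E\xi_t^4\leq K^2\gamma.\]
Sums over $t$ below run over the main sample.

\subsubsection{The linear term}

Fix $\delta>0$. Replacing $\xi_t^2$ by $\xi_t^21\{\xi_t^2\leq\gamma/\delta\}$ changes it by at most $K^2\delta$ in $L_1$. By the covariance inequality for bounded mixing variables, the average of the truncated variables has variance at most
\[2K^2\gamma k_T/N+4(\gamma/\delta)^2\alpha(k_T)\to0.\]
Since $\delta$ is arbitrary,
\begin{equation}\label{lln}
N^{-1}\sum_t\xi_t^2\xrightarrow{p}1.
\end{equation}
Moreover, $\E\max_t\xi_t^4/N^2\leq K^2\gamma/N\to0$. Theorem 2.3 of McLeish (1974) states that the row sums of a martingale difference array converge to $N(0,1)$ if the largest term is bounded in $L_2$ and vanishes in probability, and the sum of squares tends to one in probability. Hence $N^{-1/2}\sum_t\xi_t\xrightarrow{d}N(0,1)$.

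\subsubsection{The remainder}

By Lemma \ref{lem lin} and $\sigma_c\geq r/C$,
\[X:=\frac{\sqrt N\,c\T(\hat\rho-\rho)}{\sigma_c}=\frac1{\sqrt N}\sum_t\xi_t+O_p\Big(\frac{\|c\|_1}{\sqrt N}\Big).\]
This proves (i). Under $\log n=o(T)$ we have $\|c\|_1^2\leq s=o(T)$ and $N/T\to1$. So (ii) follows once we show that $\hat\sigma_c/\sigma_c\xrightarrow{p}1$.

\subsubsection{The standard error}

Let $Y_l$ be $M^{-1/2}$ times the sum of $\xi_t$ over batch $l$. By Lemma \ref{lem lin},
\[\frac{\hat\sigma_c^2}{\sigma_c^2}=\frac1L\sum_l\big(Y_l+R^{(l)}-L^{-1/2}X\big)^2,\qquad\E[(R^{(l)})^21_{\mathcal E}]\leq Cs/M\to0.\]
As $L^{-1/2}X=o_p(1)$, it is enough to show that $L^{-1}\sum_lY_l^2\xrightarrow{p}1$. Let $Z_t$ be the sum of the $\xi$'s that precede $t$ in its batch. Then
\[\frac1L\sum_lY_l^2=\frac1N\sum_t\xi_t^2+\frac2N\sum_t\xi_tZ_t.\]
The last term is a martingale with second moment at most $4K^2M/N=4K^2/L\to0$. Now use (\ref{lln}). This completes the proof of Theorem \ref{thm clt}.\qed

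\subsubsection{Proof of Corollary \ref{cor}}

In either case of Assumption \ref{a2}, the eigenvalues of $\Theta_j$ lie in $[1/K,K]$. The derivative of the matrix logarithm at $\Theta_j$ is then a self-adjoint operator with eigenvalues in $[1/K,K]$. So is its compression to matrices with zero diagonal. Hence the gradient $c_*$ of $c\T\vartheta(\cdot)$ at $\rho$ has $\|c_*\|_2\in[1/K,K]$. The Hessian is block diagonal and bounded near $\rho$. By Theorem \ref{thm rate} and (\ref{sr}), the Taylor remainder is $O_p(sr^2/T)=o_p(r/\sqrt T)$.

Next, $u\mapsto\hat\sigma_u$ is a seminorm, and Lemma \ref{lem lin} gives $\sup_{\|u\|_2=1}\hat\sigma_u=O_p(r\sqrt s)$. Since $\|\hat c-c_*\|_2=O_p(r\sqrt{s/T})$, we get $|\hat\sigma_{\hat c}-\hat\sigma_{c_*}|=O_p(sr^2/\sqrt T)=o_p(r)$. Apply Theorem \ref{thm clt}(ii) to $c_*/\|c_*\|_2$.\qed

\subsection{Proof of Theorem \ref{thm lower}}

Constants in this subsection are absolute. Let $\pi_0$ be the uniform distribution on $[1/2,3/4]$.

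\begin{lemma}\label{lem prior}
There are $\varepsilon\in[e^{-CT},1]$ and a probability measure $\pi_1$ on $[1/2,3/4]$ with the following property. For polynomials $g$ of degree at most $2T$, $\int g\,d\pi_1=\int g\,d\pi_0$ if $g$ is even, and $\int g\,d\pi_1=(1+\varepsilon)\int g\,d\pi_0$ if $g$ is odd.
\end{lemma}

\begin{proof}
Let $\phi_k$ be the orthonormal (shifted Legendre) polynomials of $\pi_0$. Their three-term recurrence gives $|\phi_k|\leq C^k$ on $[-1,1]$. Put
\[\mathcal L(g):=\tfrac12\int[g(\tau)-g(-\tau)]\,d\pi_0(\tau),\qquad\psi:=\sum_{k\leq2T}\mathcal L(\phi_k)\phi_k.\]
Then $\int g\psi\,d\pi_0=\mathcal L(g)$ for $g$ of degree at most $2T$, and $|\psi|\leq e^{CT}$ on $[1/2,3/4]$. Take $\varepsilon:=e^{-CT}$ and $d\pi_1:=(1+\varepsilon\psi)\,d\pi_0$. This measure is nonnegative, and it has mass one because $\mathcal L(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lower}]
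For $\tau\in[1/2,3/4]$ and $0\leq\varrho\leq1/8$, define a distribution on $\{-1,0,1\}\times\{-1,1\}$ by
\[f_{\tau,\varrho}(0,x_2):=\frac{1-\tau^2}2,\qquad f_{\tau,\varrho}(x_1,x_2):=\frac{\tau^2+\varrho\tau x_1x_2}4\quad(x_1=\pm1).\]
It has mean zero, variances $\tau^2$ and $1$, and correlation $\varrho$. Let $y_t$ consist of $n/2$ independent pairs with laws $f_{\tau_i,\varrho}$, independently over $t$. Then $\Theta=\Theta_1\otimes I$ with $\rho_{1,21}=\varrho$. The vector $\epsilon_t$ consists of independent bounded blocks of size two, so $\var(\epsilon_t\T B\epsilon_t)\leq C\|B\|_F^2$. This law therefore lies in $\mathcal P$ for every choice of the $\tau_i$.

Put $\varrho_0:=n^{-1/4}/(8T)$ and $\varrho_1:=\varrho_0/(1+\varepsilon)$. Under hypothesis $k\in\{0,1\}$, take $\varrho=\varrho_k$ and draw the $\tau_i$ independently from $\pi_k$. Given $\tau$, the $T$ observations on one pair have probability
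\[g_0(\tau)\prod_t\Big(1+\frac{\varrho x_{t,1}x_{t,2}}\tau\Big)=g_0(\tau)+\varrho g_1(\tau)+\mathrm{rem},\qquad|\mathrm{rem}|\leq(2\varrho T)^2g_0(\tau).\]
Here $g_0:=\prod_tf_{\tau,0}(x_t)$ is an even polynomial in $\tau$, and $g_1:=g_0\sum_tx_{t,1}x_{t,2}/\tau$ is an odd one. Both have degree at most $2T$.

By Lemma \ref{lem prior}, the first two terms have the same integral under both hypotheses. Let $Q_k$ be the marginal law of one pair's sample under hypothesis $k$, and let $\bar Q:=\int g_0\,d\pi_0$. Then, pointwise,
\[|Q_1-Q_0|\leq2(2\varrho_0T)^2\bar Q=\frac{\bar Q}{8\sqrt n},\qquad Q_0\geq(1-2\varrho_0T)\bar Q\geq\tfrac34\bar Q.\]
So $\chi^2(Q_1,Q_0)\leq1/(48n)$. For all $n/2$ pairs the $\chi^2$ divergence is at most $e^{1/96}-1$, and the total variation distance is below $1/5$. Every test thus errs with probability at least $2/5$ under one of the hypotheses. Since $(\varrho_0-\varrho_1)/2\geq n^{-1/4}e^{-C_1T}$, the theorem follows.
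\end{proof}

\subsection{Proof of Theorem \ref{thm eff}}

We begin with a representation of the derivatives of $\ell$, followed by two lemmas.

An orthogonal transformation of the demeaned data gives an $n\times\nu$ matrix with independent $N(0,\Sigma)$ columns. Let $U$ be this matrix with its rows scaled to unit length, so that $\hat R=UU\T$. The law of $U$ does not depend on $D$. Under a parameter value $\varrho$ we may therefore write $Z=\diag(x)U$, where $Z$ has independent $N(0,P^{-1})$ columns, $P=P(\varrho)$, and $x$ is the vector of row lengths of $Z$. In polar coordinates, $(x,U)$ has density proportional to
\begin{equation}\label{joint}
(\det P)^{\nu/2}\exp\{-\tfrac12x\T(P\circ\hat R)x\}\prod_ix_i^{\nu-1}.
\end{equation}
Integrating over $x$ gives (\ref{ell}).

Consider $\varrho$ whose factors have minimum eigenvalues at least $1/(2K)$. Until the end of Lemma \ref{lem loss}, all matrices and expectations are taken at $\varrho$. Expression (\ref{ell}) is unchanged if $P$ is multiplied on both sides by the same positive diagonal matrix. So $\ell(\varrho+uh)$ can be computed from
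\[P_u:=\bigotimes_j\big[e^{u\Lambda_j}(\Theta_j+uH_j)e^{u\Lambda_j}\big]^{-1},\]
with $\Lambda_j$ as in (\ref{tildeH}). Put $\lambda(u):=\frac\nu2\log\det P_u-\frac12\tr(P_uZZ\T)$ and $S_h:=\lambda'(0)$. Differentiation under the integral gives
\begin{equation}\label{deriv}
h\T\nabla\ell=\E[S_h|U],\qquad h\T\nabla^2\ell\,h=\E[\lambda''(0)|U]+\var(S_h|U).
\end{equation}
By (\ref{tildeH}), $\tr(\Theta_j^{-1}\tilde H_j)=0$. Hence
\begin{equation}\label{score}
S_h=\frac12\sum_j\tr\big[(W_j\otimes\Theta_{-j}^{-1})ZZ\T\big],\qquad W_j:=\Theta_j^{-1}\tilde H_j\Theta_j^{-1}.
\end{equation}
The $v$ terms have mean zero and are uncorrelated, and $\var S_h=-\E\lambda''(0)=n\nu\,h\T J(\varrho)h$.

The first lemma is the key step. The variance of the score has order $n\nu$, and only order $n$ of it is lost by conditioning on $U$, however ill conditioned $\Theta$ is.

\begin{lemma}\label{lem loss}
If $h$ is supported on block $j$, there are $\chi^2_{n_{-j}}$ random variables $\chi_1,\ldots,\chi_{n_j}$, not necessarily independent, such that
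\[\var(S_h|U)\leq C\|h\|_2^2\,\E\Big[\sum_a\chi_a\Big|U\Big].\]
For general $h$, $\E\var(S_h|U)\leq Cn\|h\|_1^2$.
\end{lemma}

\begin{proof}
We use the inequality of Brascamp and Lieb (1976, Theorem 4.1); see Kolesnikov and Milman (2017) for convex domains. If $x$ has density proportional to $e^{-V}$ on an open convex set and $\nabla^2V\succeq Q$ for a fixed positive definite $Q$, then $\var\phi(x)\leq\E[\nabla\phi\T Q^{-1}\nabla\phi]$.

By (\ref{joint}), the law of $x$ given $U$ has $\nabla^2V\succeq P\circ\hat R$. Split $Z$ and $U$ into blocks $Z_a$ and $U_a$ of size $n_{-j}\times\nu$, for $a\leq n_j$. Since $\Theta_j\preceq n_jI$, we have $P\succeq n_j^{-1}I\otimes\Theta_{-j}^{-1}$. The Schur product theorem then yields
\[P\circ\hat R\succeq n_j^{-1}\diag(Q_1,\ldots,Q_{n_j}),\qquad Q_a:=\Theta_{-j}^{-1}\circ(U_aU_a\T).\]
Each $Q_a$ is positive definite, because $U_aU_a\T$ has unit diagonal.

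Let $\Xi_a:=\sum_b(W_j)_{ab}Z_b$. By (\ref{score}), block $a$ of the gradient of $S_h$ in $x$ is the vector $g_a$ with entries
\[g_{a,i}=\big\langle\text{row }i\text{ of }U_a,\ \text{row }i\text{ of }\Theta_{-j}^{-1}\Xi_a\big\rangle.\]
Corresponding columns of $\Xi_a$ and $Z_a$ have cross-covariance $(W_j\Theta_j)_{aa}\Theta_{-j}$, which is zero by (\ref{tildeH}). So $\Xi_a$ is independent of $Z_a$. The columns of $\Theta_{-j}^{-1}\Xi_a$ are independent $N(0,\kappa_a\Theta_{-j}^{-1})$, where $\kappa_a:=(W_j\Theta_jW_j)_{aa}\leq C\|h\|_2^2$.

It follows that $g_a$ is exactly $N(0,\kappa_aQ_a)$ given $Z_a$. Thus $g_a\T Q_a^{-1}g_a=\kappa_a\chi_a$ with $\chi_a\sim\chi^2_{n_{-j}}$. The Brascamp--Lieb inequality gives $\var(S_h|U)\leq n_j\E[\sum_a\kappa_a\chi_a|U]$, which is the first claim. The second follows by applying the triangle inequality in $L_2$ to $S_h-\E[S_h|U]$, which is linear in $h$.
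\end{proof}

\begin{lemma}\label{lem hess}
With probability approaching one under $\rho$,
\[\sup_{\|\varrho-\rho\|_1\leq2\eta}\Big\|\frac{\nabla^2\ell(\varrho)}{n\nu}+J(\rho)\Big\|_\infty\leq C\Big(\frac1T+\eta\Big).\]
\end{lemma}

\begin{proof}
\emph{A fixed $\varrho$, under $\PP_\varrho$.} Let $h$ be a coordinate vector or the sum of two. By polarisation, these directions determine the entries of a symmetric matrix. Put $G:=P^{1/2}Z$, which has independent standard normal columns $G_t$. Then
\[\lambda''(0)+n\nu\,h\T J(\varrho)h=\sum_t(G_t\T BG_t-\tr B),\qquad B:=-\tfrac12P^{-1/2}P_0''P^{-1/2}.\]
All but at most two Kronecker factors of $P^{-1/2}P_uP^{-1/2}$ are identity matrices, so $\|B\|_{\ell_2}\leq C$. The sum therefore has moment generating function at most $\exp(Cn\nu u^2)$ for $|u|\leq1/C$. By Jensen's inequality, so does its conditional expectation given $U$.

By Lemma \ref{lem loss}, $\var(S_h|U)\leq C\E[\bar\chi|U]$, where $\bar\chi$ is an average of $\chi^2$ variables with at most $n$ degrees of freedom. Jensen's inequality gives $\E\exp(\E[\bar\chi|U]/4)\leq2^{n/2}$. Combining (\ref{deriv}) with Chernoff's bound, we obtain for $0<\zeta\leq1$
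\begin{equation}\label{tail}
\PP_\varrho\Big(\Big|h\T\Big[\frac{\nabla^2\ell(\varrho)}{n\nu}+J(\varrho)\Big]h\Big|>C\Big(\frac1\nu+\zeta\Big)\Big)\leq3e^{-n\nu\zeta^2}.
\end{equation}

\emph{Change of measure.} If $\|\varrho-\rho\|_1\leq2\eta$, the eigenvalues $\kappa_i$ of $P(\varrho)P(\rho)^{-1}$ lie within $C\eta$ of one. The likelihood ratio for $Z$ then satisfies
\[\E_\varrho\Big(\frac{d\PP_\rho}{d\PP_\varrho}\Big)^2=\prod_i\big[1-(\kappa_i-1)^2\big]^{-\nu/2}\leq e^{Cn\nu\eta^2}.\]
Take $\zeta=C_3\eta$ with $C_3$ large. By the Cauchy--Schwarz inequality, the event in (\ref{tail}) has $\PP_\rho$-probability at most $2e^{-n\nu\eta^2}$.

\emph{Uniformity.} The ball has an $(n\nu)^{-3}$-net in $\|\cdot\|_1$ with at most $(5n^3\nu^3)^s$ points, and there are at most $s^2$ directions $h$. Since $n\nu\eta^2$ has order $n\sqrt T/s^4$, we have $s\log(n\nu)=o(n\nu\eta^2)$. A union bound controls the Hessian on the net.

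It remains to pass from the net to the ball. The partial derivatives in $\varrho$ of the logarithm of (\ref{joint}), of orders one to three, are bounded by $C(n\nu+\|G\|_F^2)$. Each third partial derivative of $\ell$ is a sum of conditional cumulants of these, of order at most three. Since $U$ depends only on $G/\|G\|_F$, the conditional law of $\|G\|_F^2$ given $U$ is $\chi^2_{n\nu}$. So the third partial derivatives of $\ell$ are bounded by $C(n\nu)^3$, whatever the value of $U$. Between a point and its neighbour in the net, each entry of $\nabla^2\ell/(n\nu)$ thus changes by at most $C/(n\nu)$. Finally, $\|J(\varrho)-J(\rho)\|_\infty\leq C\eta$.
\end{proof}

We can now prove the three parts of the theorem.

\subsubsection{Part (i)}

Normal data satisfy Assumption \ref{a1}(ii). By Theorem \ref{thm rate} and (\ref{sr}), $\|\hat\rho-\rho\|_1=O_p(sr/\sqrt T)=o_p(\eta)$. With probability approaching one, the set over which we maximise therefore contains the $\|\cdot\|_1$-ball of radius $\eta/2$ about $\rho$, and lies in the ball of radius $2\eta$.

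On the larger ball, Lemma \ref{lem hess} gives
\[\|\nabla^2\ell/(n\nu)+J\|_{\ell_2}\leq Cs(1/T+\eta).\]
For $C_0$ and $T$ large, this is less than half the minimum eigenvalue of $J$. So $\nabla^2\ell\preceq-n\nu I/C$ there. By (\ref{deriv}), $\E\|\nabla\ell(\rho)\|_2^2\leq n\nu\tr J\leq Cn\nu s$. Since $\ell(\tilde\rho)\geq\ell(\rho)$, strong concavity yields
\[\|\tilde\rho-\rho\|_2\leq\frac{C\|\nabla\ell(\rho)\|_2}{n\nu}=O_p\Big(\sqrt{\frac s{nT}}\Big).\]

\subsubsection{Part (ii)}

By part (i), $\|\tilde\rho-\rho\|_1=O_p(s/\sqrt{nT})=o_p(\eta)$. So with probability approaching one, $\tilde\rho$ is an interior point and $\nabla\ell(\tilde\rho)=0$. Integrating the Hessian from $\rho$ to $\tilde\rho$ gives
\[\nabla\ell(\rho)=n\nu(J+\Delta)(\tilde\rho-\rho),\qquad\|\Delta\|_\infty\leq C(1/T+\eta).\]
Put $h:=J^{-1}c$. As $J$ is block diagonal, $\|h\|_1\leq C\|c\|_1$. Then
\[\sqrt{n\nu}\,c\T(\tilde\rho-\rho)=\frac{S_h}{\sqrt{n\nu}}-\frac{S_h-\E[S_h|U]}{\sqrt{n\nu}}-\sqrt{n\nu}\,h\T\Delta(\tilde\rho-\rho).\]
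By Lemma \ref{lem loss}, the second term is $O_p(\|c\|_1/\sqrt T)$. This is $o_p(1)$, since $\|c\|_1^2\leq\|c\|_1\sqrt s=o(T)$. The third term is $O_p(\|c\|_1s(1/T+\eta))$. This too is $o_p(1)$, since $\|c\|_1s=o(T)$ and $\|c\|_1s\eta\leq T^{-1/4}$.

The first term is a normalised sum of $\nu$ i.i.d.\ centred quadratic forms in normal variables. It has variance $c\T J^{-1}c$, and each form has kurtosis at most $15$, so Lyapunov's theorem applies. Finally, $\|J(\tilde\rho)-J\|_{\ell_2}\leq C\|\tilde\rho-\rho\|_2=o_p(1)$ and $\nu/T\to1$.

\subsubsection{Part (iii)}

In the full model, consider the score along the path $\Sigma_u:=D^{1/2}P_u^{-1}D^{1/2}$. It is the score for $\rho$ in direction $h$ plus a score for $D$. It is given by (\ref{score}) with the $T$ columns $z_t$, and has variance $nT\,h\T Jh$. By symmetry it is uncorrelated with the scores for $\mu$. Its covariance with the score for the variance of the series with multi-index $(i_1,\ldots,i_v)$ is proportional to $\sum_j(\Theta_j^{-1}\tilde H_j)_{i_ji_j}$, which is zero by (\ref{tildeH}). So it is the efficient score, and the efficient information is $nTJ$.

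The path changes $D$ only by a Kronecker product of diagonal matrices. The same score is therefore efficient in the submodel in which $D$ is a Kronecker product.\qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Archakov, I., and P. R. Hansen (2021). A new parametrization of correlation matrices. \emph{Econometrica} 89, 1699--1715.

Bai, Z., and J. W. Silverstein (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.

Bonhomme, S., K. Jochmans and M. Weidner (2026). Orthogonal moments in likelihood models. arXiv:2609.31561.

Brascamp, H. J., and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 366--389.

Cai, T. T., and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

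Carlstein, E. (1986). The use of subseries values for estimating the variance of a general statistic from a stationary sequence. \emph{Ann. Statist.} 14, 1171--1179.

Ekvall, K. O. (2018). Likelihood-based inference with separable correlation matrices. arXiv:1805.00318.

Franks, C., R. Oliveira, A. Ramachandran and M. Walter (2026). Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. arXiv:2110.07583.

Hafner, C. M., O. B. Linton and H. Tang (2020). Estimation of a multiplicative correlation structure in the large dimensional case. \emph{J. Econometrics} 217, 431--470. Supplementary material: arXiv:1810.06787.

Hahn, J., and W. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.

He, H., and G. Cheng (2026). Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488.

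Kalbfleisch, J. D., and D. A. Sprott (1970). Application of likelihood methods to models involving large numbers of parameters. \emph{J. R. Stat. Soc. B} 32, 175--208.

Kolesnikov, A. V., and E. Milman (2017). Brascamp--Lieb-type inequalities on weighted Riemannian manifolds with boundary. \emph{J. Geom. Anal.} 27, 1680--1702.

Koltchinskii, V., and M. Li (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

Lepski, O., A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

Linton, O. B., and H. Tang (2022). Estimation of the Kronecker covariance model by quadratic form. \emph{Econometric Theory} 38, 1014--1067.

McCormack, A., and P. Hoff (2023). Information geometry and asymptotics for Kronecker covariances. arXiv:2308.02260.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.

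Moreira, M. J. (2009). A maximum likelihood method for the incidental parameter problem. \emph{Ann. Statist.} 37, 3660--3696.

Nemirovski, A. S., and D. B. Yudin (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

Neyman, J., and E. L. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.

Robins, J., L. Li, E. Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

Segers, J., R. van den Akker and B. J. M. Werker (2014). Semiparametric Gaussian copula models: geometry and efficient rank-based estimation. \emph{Ann. Statist.} 42, 1911--1940.

Zhou, F., P. Li and C.-H. Zhang (2021). High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.
}

\end{document}
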